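# The converse of Laguerre's theorem is false: Karlin's problem, polynomial density, and a tropical Descartes rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** Karlin asked which diagonal operators on polynomials never increase the number of real zeros. Laguerre gave a family of examples in 1884, and the known partial solutions show that, under growth restrictions, there are no others. We prove that others exist: one is the sequence 1.01, 3!, 6!, 9!, …. The method comes from Bakan's work on polynomial density. Density forces a sequence to be of Laguerre's type, whereas a uniform failure of density allows it to be perturbed. We also prove the tropical Descartes rule conjectured by Forsgård, Novikov and Shapiro. It follows that every sufficiently log-convex sequence is zero-diminishing.

## 1. The problem and the results

All polynomials are real. Let $Z_I(q)$ be the number of zeros of $q\ne0$ in an interval $I$, counted with multiplicity, and put $Z_+=Z_{(0,\infty)}$. For a sequence $(\mu_k)_{k\ge0}$ of nonzero reals, define
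$$T\Big(\sum q_kx^k\Big)=\sum\mu_kq_kx^k .$$
The sequence is **zero-diminishing** if $Z_{\mathbb R}(Tq)\le Z_{\mathbb R}(q)$ for all $q\neq0$. Equivalently, $(1/\mu_k)$ is a *complex zero decreasing sequence*.

Testing on $x^k(1+x^2)$ gives $\mu_k\mu_{k+2}>0$. After multiplying by $\pm(\pm1)^k$, we may therefore assume throughout that $\mu_k>0$.

By Laguerre's theorem, $\mu_k=1/\Phi(k)$ is zero-diminishing whenever
$$\Phi(z)=b\,e^{az-cz^2}\prod_j\Big(1+\frac z{\alpha_j}\Big)e^{-z/\alpha_j},\qquad a\in\mathbb R,\quad b,\alpha_j>0,\quad c\ge0,\quad \sum\alpha_j^{-2}<\infty. \tag{1}$$
We call these **Laguerre sequences**. Karlin [K, p. 382] asked for all zero-diminishing sequences.

### Previous results

A solution published in 1980 turned out to be incorrect; see [BG]. Bakan, Craven, Csordas and Golub [BCCG] proved that zero-diminishing sequences of at most exponential growth are Laguerre sequences. Bakan and Ruscheweyh [BR] proved the same under a Carleman condition. To my knowledge this is the best previous result, and no positive zero-diminishing sequence outside Laguerre's class was known.

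For rapidly growing sequences, Forsgård, Novikov and Shapiro [FNS] proposed a tropical approach. They proved the conclusion of Theorem 3 below for polynomials of degree $d$, with $7$ replaced by a constant of size $\exp(\frac14d^2\log 36d)$. They conjectured that the weights $e^{-k^2}$ work in every degree, and proved this for $d\le4$. Degree-independent coefficient conditions for having at most one real zero are due to Katkova and Vishnyakova; see [KSV].

### New results

**Theorem 1.** Let $0<|\varepsilon|\le1/80$. The sequence
$$\mu_0=1+\varepsilon,\qquad \mu_k=(3k)!\quad(k\ge1)$$
is zero-diminishing and is not a Laguerre sequence.

Write $\langle x\rangle=(1+x^2)^{1/2}$. Let $\mathcal D$ be the class of positive measures $\nu$ on $\mathbb R$, with all moments finite, such that polynomials are dense in $L_2(\langle x\rangle^{2m}\nu)$ for every integer $m\ge0$.

**Theorem 2.** Every zero-diminishing sequence is the moment sequence of a positive measure $\sigma$ on $[0,\infty)$. If $\sigma\in\mathcal D$, it is a Laguerre sequence.

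Carleman's condition $\sum\mu_k^{-1/(2k)}=\infty$ implies $\sigma\in\mathcal D$: it persists for the measures $\langle x\rangle^{2m}\sigma$, and it gives density in $L_2$ for measures on $[0,\infty)$. Hence the converse of Laguerre's theorem holds for growth $O((2k)!)$ and fails for growth $O((3k)!)$.

**Theorem 3 (tropical Descartes rule).** Let $\gamma_k>0$ satisfy $\gamma_k^2\ge7\gamma_{k-1}\gamma_{k+1}$. For $p=\sum a_kx^k\ne0$, let $k_0<\dots<k_m$ be the abscissae of the vertices of the upper convex hull of
$$\{(k,\log|\gamma_ka_k|):a_k\ne0\}.$$
Then $Z_+(p)$ is at most the number of sign changes in $a_{k_0},\dots,a_{k_m}$.

Since $e^2>7$, this applies to $\gamma_k=e^{-k^2}$. The number of "positive essential tropical roots" in [FNS] counts sign changes over all points on the upper hull, so it is at least our count. Negative zeros are handled by $x\mapsto-x$. Thus Theorem 3 proves their conjecture.

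**Theorem 4.** Every positive sequence satisfying
$$\Delta_k:=\frac{\mu_{k-1}\mu_{k+1}}{\mu_k^2}\ge34\qquad(k\ge1)$$
is zero-diminishing. In particular, for every real $\alpha\ge5/2$, the sequence $(e^{k^\alpha})$ is zero-diminishing and is not a Laguerre sequence.

So $(e^{-k^3})$, a test case raised by Craven and Csordas [CC], is a complex zero decreasing sequence. Proposition 5 also gives a necessary and sufficient determinantal condition for Karlin's problem, with no growth restriction.

### Method

Bakan [B] describes both sides of the polynomial density problem.

- Polynomials are dense in $L_p(\nu)$ exactly when $\nu$ is $w^p$ times a finite measure, for some weight $w$ admitting weighted uniform approximation [B, Theorem 4.1]. We use this to prove Theorem 2.
- When density fails, evaluation at $0$ is a bounded functional on polynomials [B, Theorem 2.1], and point evaluations are controlled by logarithmic integrals [B, §3.2]. Such a bound lets us change $\mu_0$ without losing positivity. For Theorem 1 we make it uniform over all possible patterns of sign changes.

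The proofs of Theorems 3 and 4 are elementary and independent of the others.

## 2. Two preliminary facts

Let $\theta=x\,d/dx$. A polynomial $p$ vanishes to order at least $n+1$ at $1$ exactly when $(\theta^ip)(1)=0$ for $0\le i\le n$.

**Proposition 5.** Let $I=\mathbb R$ or $I=(0,\infty)$. The following are equivalent.

(a) $Z_I(Tq)\le Z_I(q)$ for all $q\ne0$.

(b) For all $q\ne0$, the order of vanishing of $Tq$ at $1$ is at most $Z_I(q)$.

(c) For all $n\ge0$ and all polynomials $r=\sum r_kx^k$ positive on $I$,
$$D_n(r):=\det\Big(\sum_k(k+j)^i\mu_{k+j}r_k\Big)_{i,j=0}^n\neq0\qquad(0^0=1).$$

*Proof.* Clearly (a) implies (b). The equality $D_n(r)=0$ means that $T(\omega r)$ vanishes to order at least $n+1$ at $1$ for some $\omega\ne0$ of degree at most $n$. Since $Z_I(\omega r)\le n$, (b) implies (c).

Assume (c). Write $q=\omega r$, where $\deg\omega=Z_I(q)=n$ and $r>0$ on $I$, and put $f_j=T(x^jr)$.

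Suppose that a Wronskian $W(f_0,\dots,f_m)$ vanishes at $y\in I$. Then $T(\omega_1r)$ vanishes to order at least $m+1$ at $y$ for some $\omega_1\neq0$ of degree at most $m$. This is impossible for $y=0$, because $T$ preserves the order of vanishing at $0$. For $y\ne0$ it gives $D_m(r(y\,\cdot))=0$, because $T$ commutes with dilations. This contradicts (c).

Thus none of these Wronskians vanishes on $I$. By Pólya's generalized Rolle theorem [P], every nontrivial combination of $f_0,\dots,f_n$ then has at most $n$ zeros in $I$, counted with multiplicity. The polynomial $Tq$ is such a combination. ∎

If (a) holds for $I=(0,\infty)$, then the sequence is zero-diminishing. Indeed, $T$ commutes with $x\mapsto-x$ and preserves the order of vanishing at $0$.

**Lemma 6.** For a Laguerre sequence, $\Delta_k$ is nonincreasing. Two Laguerre sequences that agree for $k\ge1$ also agree for $k=0$.

*Proof.* By (1) and Frullani's integral, for $k\ge0$,
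$$\log\Delta_{k+1}=2c+\sum_j\log\frac{(k+1+\alpha_j)^2}{(k+\alpha_j)(k+2+\alpha_j)}=\int_{(0,1]}t^k\,d\tau(t),$$
where
$$d\tau=2c\,\delta_1+\sum_j\frac{t^{\alpha_j-1}(1-t)^2}{\log(1/t)}\,dt .$$
This proves monotonicity. The numbers $\mu_1,\mu_2,\dots$ determine all moments of the finite measure $t\,d\tau$ on $(0,1]$. They therefore determine $\tau$, then $\Delta_1$, and then $\mu_0$. ∎

## 3. Uniform failure of density: proof of Theorem 1

The essential point of the next inequality is that its constant is independent of the number and position of the $v_j$.

**Lemma 7.** Let $n\ge0$ and $v_1,\dots,v_n>0$, with repetitions allowed. Put
$$F(v)=e^{-v}\prod_j(1-v/v_j),\qquad q(x)=r(x)\prod_j(1-x/v_j^3),$$
where $r$ is any polynomial. Then
$$|q(0)|\int_0^\infty|F(v)|\,dv\le78\int_0^\infty|q(v^3)F(v)|\,dv .$$

*Proof.* We may assume $r(0)=1$. Put
$$H(v)=|q(v^3)F(v)|,\qquad M=\int_0^\infty H(v)\,dv,\qquad S=1+\sum_j1/v_j .$$

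**Step 1: a logarithmic mean.** Let $\vartheta$ be uniformly distributed on $(0,\pi/2)$ and let $U=(\sin\vartheta)^{-2/3}$. For $z\in\mathbb C$, write $1-2z=(\zeta+\zeta^{-1})/2$ with $|\zeta|\ge1$. Then
$$\sin^2\vartheta-z=\frac{(\zeta-e^{2i\vartheta})(\zeta-e^{-2i\vartheta})}{4\zeta},$$
so $\mathbb E\log|\sin^2\vartheta-z|=\log(|\zeta|/4)$. Consequently $\mathbb E\log U=\frac13\log4$, and
$$g(z):=\mathbb E\log|1-zU^3|=\log|\zeta|\ge0. \tag{2}$$
For real $z\ge1$,
$$e^{g(z)}=2z-1+2\sqrt{z(z-1)}\ge4z-3. \tag{3}$$

We also have
$$\mathbb EU=\frac{\Gamma(1/6)}{\sqrt\pi\,\Gamma(2/3)}=2.319\ldots<\frac73 .$$
The density of $U$ on $(1,\infty)$ is $f(u)=3/(\pi u\sqrt{u^3-1})$. Since $g(1)=0$,
$$\mathbb E\log f(U)=\log(3/\pi)-\tfrac13\log4<0.$$

For any $\rho>0$, Jensen's inequality now gives
$$M\ge\rho\,\mathbb E\frac{H(\rho U)}{f(U)}\ge\rho\exp\big(\mathbb E\log H(\rho U)\big).$$
Factoring $r$ over $\mathbb C$ and using (2) gives $\mathbb E\log|r(\rho^3U^3)|\ge0$. Also $(1-y^3)(1-y)=(1-y^3)^2/(1+y+y^2)$, and $\mathbb EU<21/8$. Hence
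$$M\ge\rho\exp\Big(-\frac{21}8\rho+\sum_j\phi(\rho/v_j)\Big), \tag{4}$$
where
$$\phi(x)=2g(x^3)-\mathbb E\log(1+xU+x^2U^2).$$

**Step 2: two bounds for $\phi$.** We claim that for $x\ge0$,
$$\phi(x)\ge-\frac{21}8x, \tag{5}$$
$$e^{\phi(x)/2}\ge\Big|1-\frac{4x}3\Big|\Big(1+\frac x{48}\Big). \tag{6}$$

The function $\frac98y-\log(1+y+y^2)$ vanishes at $0$ and tends to $\infty$ at $\infty$. Its only local minimum on $(0,\infty)$ is at $y=(7+\sqrt{13})/18$, where its value is $0.0020\ldots>0$. So it is nonnegative, and (5) follows from (2) and $\mathbb EU<7/3$.

For $x\le3/4$, the right side of (6) is at most $e^{-4x/3+x/48}=e^{-21x/16}$. Thus (5) implies (6) in this range.

For larger $x$, use
$$1+xU+x^2U^2\le3U^2\max(1,x)^2,\qquad \exp\mathbb E\log(3U^2)=3\cdot4^{2/3}<8 .$$
If $3/4\le x\le1$, the left side of (6) is at least $8^{-1/2}$, while the right side is at most $49/144<8^{-1/2}$. If $x\ge1$, then (3) gives
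$$e^{\phi(x)/2}\ge\frac{4x^3-3}{\sqrt8\,x}\ge\frac{49}{144}\,x(4x-3)\ge\Big(\frac{4x}3-1\Big)\Big(1+\frac x{48}\Big).$$
This proves (6).

**Step 3: integration.** By (4) and (5), $M\ge\rho e^{-21S\rho/8}$. Taking $\rho=8/(21S)$ gives
$$1/S\le21eM/8. \tag{7}$$
By (4), (6) and the identity $\frac{21}8=\frac83-\frac1{24}$,
$$M\ge\rho\,F(4\rho/3)^2\Big(e^{\rho/48}\prod_j\Big(1+\frac{\rho}{48v_j}\Big)\Big)^2\ge\rho\,F(4\rho/3)^2\Big(1+\frac{S\rho}{48}\Big)^2 .$$
Putting $v=4\rho/3$, we obtain
$$|F(v)|\le\sqrt{\frac{4M}{3v}}\;\frac1{1+Sv/64}.$$
Integrate and apply (7):
$$\int_0^\infty|F|\le\frac{16\pi}{\sqrt3}\sqrt{\frac MS}\le16\pi\sqrt{\frac{7e}8}\;M<78M. \qquad∎$$

**Proof of Theorem 1.** We verify Proposition 5(b) for $I=(0,\infty)$. Let $v_1^3,\dots,v_n^3$ be all the positive zeros of $q\neq0$, with multiplicity, and define $F$ as in Lemma 7. Then $q(v^3)F(v)$ does not change sign on $(0,\infty)$. The expression
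$$P(k)=\frac1{(3k)!}\int_0^\infty v^{3k}F(v)\,dv$$
is a polynomial in $k$ of degree at most $n$, because $(3k+i)!/(3k)!$ is a polynomial of degree $i$.

If $Tq$ vanished to order at least $n+1$ at $1$, we would have
$$0=\sum_k\mu_kq_kP(k)=\int_0^\infty q(v^3)F(v)\,dv+\varepsilon q(0)\int_0^\infty F(v)\,dv .$$
The first term on the right has modulus $M=\int_0^\infty|q(v^3)F(v)|\,dv>0$. By Lemma 7 the second has modulus at most $\frac{78}{80}M$. This is a contradiction, so the sequence is zero-diminishing.

Finally, $1/\Gamma(3z+1)$ has the form (1), so $((3k)!)_{k\ge0}$ is a Laguerre sequence. By Lemma 6, our sequence is not. ∎

## 4. Density forces Laguerre's form: proof of Theorem 2

A *weight* is an upper semicontinuous function $w\ge0$ on $\mathbb R$ such that $\{w>0\}$ is unbounded and $x^nw(x)$ is bounded for every $n\ge0$. Call $w$ *regular* if polynomials are dense, in the seminorm $\sup w|f|$, among continuous $f$ with $wf\to0$ at infinity.

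We use four published results.

**(B)** Bakan [B, Theorem 4.1]. If $\nu$ has finite moments and unbounded support, and polynomials are dense in $L_2(\nu)$, then $1/w\in L_2(\nu)$ for some regular weight $w$.

**(dB)** De Branges, in the form of Sodin and Yuditskii [SY]; see also [B, §4.1]. A weight $w$ is not regular if and only if there is a transcendental real entire function $B$ of zero exponential type, with only simple real zeros $\lambda$, all in $\{w>0\}$, such that
$$\sum_\lambda\frac1{w(\lambda)|B'(\lambda)|}<\infty.$$

**(R)** M. Riesz; see [A]. If polynomials are dense in $L_2(\langle x\rangle^2\nu)$, then $\nu$ is the only positive measure on $\mathbb R$ with its moments.

**(S)** Schoenberg [S]. Suppose convolution with a finite positive measure $\kappa\ne0$ on $\mathbb R$ never increases the number of sign changes of a bounded continuous function. Then $\int e^{zs}d\kappa(s)=1/\Phi(z)$ in a vertical strip about $0$, where $\Phi$ is as in (1) except that the $\alpha_j$ may have either sign.

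The class $\mathcal D$ contains all compactly supported finite positive measures and is invariant under dilations. If $\nu\in\mathcal D$ and $0\le\nu'\le C\langle x\rangle^{2k}\nu$, then $\nu'\in\mathcal D$, since it suffices to approximate compactly supported continuous functions.

We need one more stability property; compare Yuditskii [Y].

**Lemma 8.** If $\nu\in\mathcal D$ and $\tau$ is a finite positive measure on a compact interval $K$, then $\nu+\tau\in\mathcal D$.

*Proof.* We may assume that $\nu$ has unbounded support. By (B), there are regular weights $w_m$ with $\int\langle x\rangle^{2m}w_m^{-2}d\nu<\infty$. Choose $c_m>0$ so that the lower semicontinuous function
$$W=\sum_{m\ge0}c_m\langle x\rangle^{2m}w_m^{-2}$$
belongs to $L_1(\nu)$. Put $w=\max(W^{-1/2},\mathbf 1_K)$. Then $w$ is a weight, $1/w\in L_2(\nu+\tau)$, and $\langle x\rangle^mw\le c_m^{-1/2}w_m$ outside $K$.

Suppose that $\langle x\rangle^mw$ is not regular, and take $B$ from (dB). Divide out its zeros in $K$, say $d$ of them, to obtain $B_1$. At every zero $\lambda$ of $B_1$,
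$$\langle\lambda\rangle^mw(\lambda)|B'(\lambda)|\le C\,w_{m+d}(\lambda)|B_1'(\lambda)|.$$
By (dB), this contradicts the regularity of $w_{m+d}$.

So each $\langle x\rangle^mw$ is regular. The lemma now follows from
$$\|f\|_{L_2(\langle x\rangle^{2m}(\nu+\tau))}\le\|1/w\|_{L_2(\nu+\tau)}\,\sup\langle x\rangle^mw|f|. \qquad∎$$

**Proof of Theorem 2.** If $r>0$ on $\mathbb R$, then $Tr$ and $T(xr)/x$ have no real zeros and are positive at $0$. Hence $Tr(1)>0$ and $T(xr)(1)>0$. By Stieltjes' theorem, $\mu_k=\int x^kd\sigma$ for a positive measure $\sigma$ on $[0,\infty)$.

For $y>0$, let $\sigma_y$ be the image of $\sigma$ under $x\mapsto yx$. Then $Tf(y)=\int f\,d\sigma_y$ for polynomials $f$. We use this formula to define $Tf$ for bounded Borel functions too. Assume from now on that $\sigma\in\mathcal D$.

**Step 1: every finite sum of dilates of $\sigma$ belongs to $\mathcal D$.** We may assume that $\sigma$ has unbounded support, so that $\mu_{k+1}/\mu_k\to\infty$. Fix $0<y<1$ and $t>\mu_1/\mu_0$.

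Consider the pairs $(Tf(1),Tf(y))$, where $f=(x-t)r$ and $r$ is a polynomial positive on $\mathbb R$. They form a convex set. It omits the origin, since $Tf$ has at most one real zero. So there is $(\alpha,\beta)\ne(0,0)$ such that
$$\alpha\,Tf(1)\ge\beta\,Tf(y)$$
for all these $f$. By continuity this also holds when $r\ge0$.

Take $r=x^{2k}$, divide by $\mu_{2k+1}$ and let $k\to\infty$. This gives $\alpha\ge0$. For $r=1$, both $Tf(1)$ and $Tf(y)$ are negative, which forces $\beta>0$. Normalize $\beta=1$.

By Hamburger's theorem, the signed measure $(x-t)(\alpha\sigma-\sigma_y)$ has the same moments as some positive measure $\tau$. Therefore the positive measures
$$\alpha(x-t)_+\sigma+(x-t)_-\sigma_y\qquad\text{and}\qquad\tau+\alpha(x-t)_-\sigma+(x-t)_+\sigma_y$$
have the same moments. The first belongs to $\mathcal D$ by Lemma 8, so they are equal by (R). In particular, $\sigma_y\le\alpha\sigma$ on $(t,\infty)$.

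Thus a finite sum of dilates is bounded by a multiple of the dilate with the largest parameter, plus a compactly supported measure. Lemma 8 completes the step.

The rest follows the scheme of [BCCG, BR]: pass from polynomials to functions and apply (S).

**Step 2: passage to bounded functions.** Let $f=\omega h^2$ be bounded on $[0,\infty)$, where $\omega$ is a polynomial of degree $n$ and $h$ is a real Borel function. We claim that $Tf$ has at most $n$ sign changes on $(0,\infty)$.

Given $0<y_0<\dots<y_{n+1}$, Step 1 provides polynomials $h_j\to h$ in $L_2(|\omega|\sum_i\sigma_{y_i})$. Put $q_j=\omega(h_j^2+1/j)$. Then $Z_{\mathbb R}(Tq_j)\le n$ and $Tq_j(y_i)\to Tf(y_i)$. So the values $Tf(y_i)$ cannot strictly alternate in sign, which proves the claim.

**Step 3: conclusion.** Suppose that $\sigma(\{0\})>0$. Apply Step 2 to $f=\eta\mathbf 1_{\{0\}}-\mathbf 1_{[1,2]}$, with $\eta>0$ and $\omega=\frac12-x$. The function
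$$Tf(y)=\eta\,\sigma(\{0\})-\sigma([1/y,2/y])$$
is positive near $0$ and near $\infty$. For small $\eta$ it is negative somewhere, since $\sigma((0,\infty))>0$. This gives two sign changes, a contradiction. Hence $\sigma(\{0\})=0$.

Every bounded continuous function on $(0,\infty)$ with $n$ sign changes, extended by $f(0)=0$, has the form required in Step 2. So (S) applies to the image of $\sigma$ under $\log$, and $\int x^zd\sigma=1/\Phi(z)$ near the imaginary axis. The integral is analytic for $\operatorname{Re}z>0$, so the identity persists there. Thus $\Phi$ has no positive zeros, and $\mu_k=1/\Phi(k)$. ∎

## 5. Proof of Theorem 3

We use the Rolle operators $\theta-c$, as in [FNS]. The new point is a bound for their product that does not depend on the number of factors.

Call the intervals $[k_{i-1},k_i]$ *edges*, and call an edge *long* if its length is at least $2$. Let $V$ be the number of edges with $a_{k_{i-1}}a_{k_i}<0$. Let $Q$ be a polynomial of degree $V$ whose zeros are the midpoints of these edges. We can choose its sign so that $a_{k_i}Q(k_i)>0$ for all $i$.

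Since $(\theta-c)p=x^{c+1}(x^{-c}p)'$, Rolle's theorem gives
$$Z_+(p)\le V+Z_+\big(Q(\theta)p\big).$$
It therefore suffices to show that $\sum a_kQ(k)x^k>0$ for every $x>0$. Fix $x$ and put $u_k=|a_kQ(k)|x^k$.

Consider a long edge, and shift the indices so that it is $[0,\ell]$. Put $d_-=1$ if a long edge adjoins it on the left, and $d_-=\frac12$ otherwise. Define $d_+$ in the same way on the right. Set
$$A=\frac{u_0}{2d_-},\qquad B=\frac{u_\ell}{2d_+}.$$
A vertex shared by two long edges thus gives half of its term to each. So it is enough to prove
$$\sum_{j=1}^{\ell-1}u_j<A+B. \tag{8}$$

**Step 1: the coefficients.** Let $0<j<\ell$ and $t=j/\ell$. The definition of the hull gives
$$|\gamma_ja_j|\le|\gamma_0a_0|^{1-t}|\gamma_\ell a_\ell|^t.$$
Since $\gamma_k7^{k^2/2}$ is log-concave, it follows that
$$|a_j|\le7^{-j(\ell-j)/2}|a_0|^{1-t}|a_\ell|^t. \tag{9}$$

**Step 2: the polynomial $Q$.** Consider the ratio $|Q(j)|/(|Q(0)|^{1-t}|Q(\ell)|^t)$. A zero of $Q$ at $\ell/2$ contributes a factor at most $1$. A zero at $-d<0$ contributes
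$$b(d)=\frac{d+j}{d^{1-t}(d+\ell)^t}.$$
By the arithmetic–geometric mean inequality, $b\ge1$. By convexity of $1/x$, the logarithmic derivative of $b$ is nonpositive, so $b$ is nonincreasing.

The zeros to the left of the edge are at least $1$ apart and at distance at least $d_-$ from $0$. Their total contribution is therefore at most $G_j(d_-)$, where
$$G_j(d)=\prod_{i=0}^\infty b(d+i)=\frac{(d)_\ell^{\,j/\ell}}{(d)_j},\qquad (d)_j=d(d+1)\cdots(d+j-1).$$
The evaluation follows by telescoping. Likewise, the zeros on the right contribute at most $G_{\ell-j}(d_+)$.

Put $C_j(d)=(2d)^{1-j/\ell}G_j(d)$. Combining these bounds with (9) gives
$$u_j\le7^{-j(\ell-j)/2}\,C_j(d_-)\,C_{\ell-j}(d_+)\,A^{1-t}B^t. \tag{10}$$

**Step 3: summation.** We find numbers $K_j=K_{\ell-j}$ such that
$$C_j(d_-)C_{\ell-j}(d_+)\le2K_j,\qquad \Sigma:=\sum_{j=1}^{\ell-1}K_j7^{-j(\ell-j)/2}<1 .$$
Then (10), the inequality $A^{1-t}B^t\le(1-t)A+tB$ and symmetry give $\sum u_j\le\Sigma\,(A+B)$, which proves (8).

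*Lengths $2$ and $3$.* Direct calculation gives the following values.

| $(\ell,j)$ | $C_j(\frac12)^\ell$ | $C_j(1)^\ell$ |
|---|---|---|
| $(2,1)$ | $3$ | $4$ |
| $(3,1)$ | $15$ | $24$ |
| $(3,2)$ | $25/3$ | $9$ |

So we may take $K_j=\frac12C_j(1)C_{\ell-j}(1)=\binom\ell j$. Then $\Sigma=2/\sqrt7$ for $\ell=2$, and $\Sigma=6/7$ for $\ell=3$.

*Lengths at least $4$.* Since $G_j$ is nonincreasing, we may take
$$K_j=G_j(\tfrac12)G_{\ell-j}(\tfrac12)=\prod_{i=1}^j\frac{2(\ell-j)+2i-1}{2i-1}.$$
For $\ell=4$ we get $K_1=K_3=7$ and $K_2=35/3$, so
$$\Sigma=\frac2{\sqrt7}+\frac5{21}<0.995.$$
For $\ell\ge5$ and $j\le\ell/2$, put $h=\ell-j\ge3$. Then
$$K_j7^{-jh/2}\le\big((2h+1)7^{-h/2}\big)^j.$$
The base is less than $2/5$. When $j=1$ we have $h\ge4$, and the base is less than $1/5$. Hence
$$\Sigma\le2\Big(\frac15+\sum_{j\ge2}\Big(\frac25\Big)^j\Big)=\frac{14}{15}. \qquad∎$$

## 6. Proof of Theorem 4

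The idea of deducing zero-diminishing properties from a tropical rule, by means of dominant terms, is from [FNS].

Let $q=\sum q_kx^k\neq0$ and $Tq=\sum a_kx^k$. Apply Theorem 3 to $Tq$ with $\gamma_k=7^{-k^2/2}$. Let $N$ be the concave function whose graph is the upper hull, let $k_0<\dots<k_m$ be its vertices, and let $V$ be the number of sign changes at these vertices. Then $Z_+(Tq)\le V$. We show that $V\le Z_+(q)$.

Put $s=5/11$ and $\nu_k=7^{k^2/2}s^{-k^2}/\mu_k$. Then
$$\frac{\nu_k^2}{\nu_{k-1}\nu_{k+1}}\ge\frac{34s^2}7=\frac{850}{847}>1.$$
So $h(k)=N(k)+\log\nu_k$ is concave on the integers of $[k_0,k_m]$. Moreover $|q_k|\le e^{h(k)}s^{k^2}$ there, with equality at each $k_i$.

Choose $\xi_0\le\dots\le\xi_m$ so that $h(k)+k\xi_i$ is maximal at $k=k_i$. The points $y_i=e^{\xi_i}s^{-2k_i}$ are strictly increasing, and
$$|q_k|\,y_i^k\le s^{(k-k_i)^2}\,|q_{k_i}|\,y_i^{k_i}.$$
Since
$$2\sum_{n\ge1}s^{n^2}\le2\Big(s+\frac{s^4}{1-s^5}\Big)<0.997,$$
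the value $q(y_i)$ has the sign of $q_{k_i}$, which is the sign of $a_{k_i}$. Thus $Z_+(q)\ge V$, and the sequence is zero-diminishing.

For $\mu_k=e^{k^\alpha}$ with $\alpha\ge5/2$, the quantity
$$\log\Delta_k=(k+1)^\alpha-2k^\alpha+(k-1)^\alpha$$
is strictly increasing in $k$, and $\log\Delta_1=2^\alpha-2>\log34$. So the sequence is zero-diminishing. By Lemma 6 it is not a Laguerre sequence. ∎

## 7. What remains open

Proposition 5 characterizes all positive zero-diminishing sequences, but by infinitely many conditions rather than by a closed formula. Any description of them must allow the ratios $\Delta_k$ to be chosen independently in $[34,\infty)$.

The supremum of the exponents $a$ for which the converse of Laguerre's theorem holds under the bound $\mu_k=O(\Gamma(ak+1))$ lies in $[2,3]$. We have not determined it. The constants $7$ and $34$ are not claimed to be optimal, and we have not treated $(e^{k^\alpha})$ for $2<\alpha<5/2$.
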